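\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\Large\textsf{On reflection group tilings and separation of convex sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{7pt}

\begin{quote}
Waldspurger and Meinrenken found tilings by the images of an open chamber
under the maps $1-w$, where $w$ runs over a finite or an affine Weyl group.
Bibikov and Zhgoon derived both tilings and a hyperbolic analogue from a fixed
point lemma, which they proved by Brouwer's theorem and induction on the
dimension. We prove this lemma, in the three geometries at once, by separating
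two convex sets. Neither topology nor induction is needed.
\end{quote}

\section{Introduction}

Let $X$ be a sphere, a Euclidean space or a hyperbolic space of dimension $n$,
with distance $\rho$. We realize $X$ in $E=\R^{n+1}$ as the unit sphere, the
hyperplane $x_0=1$, or the sheet $x_0>0$ of the hyperboloid $(x,x)=-1$. Here
$(x,y)=\pm x_0y_0+x_1y_1+\ldots+x_ny_n$, with the minus sign in the hyperbolic
case only. Isometries of $X$ extend to linear maps of $E$. We write $s_H$ for
the reflection in a hyperplane $H$ of $X$.

Let $W\ne1$ be a cocompact discrete reflection group of $X$, let $D$ be its
closed fundamental polyhedron, and let $D^\circ$ be the interior of $D$. The
cone $C=\R_{\geqslant0}D$ is given by inequalities
$\alpha_1\geqslant0,\ldots,\alpha_r\geqslant0$, where the linear forms
$\alpha_k$ define the walls of $D$. Its interior $C^\circ=\R_{>0}D^\circ$ is
given by the strict inequalities. We use the following textbook facts.

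\begin{itemize}
\item The reflections in the walls of $D$ belong to $W$. Each orbit meets $D$
exactly once, points of $D^\circ$ have trivial stabilizers, and a compact set
meets only finitely many of the polyhedra $wD$ (see \cite[Ch.~V, \S3]{Bour},
\cite[Ch.~5]{VS}).
\item A convex cone in $\R^N$ is finitely generated if and only if it is given
by finitely many non-strict linear inequalities; such a cone is therefore
closed. If a compact convex set misses a closed convex cone, then some linear
function is positive on the set and nonpositive on the cone (see
\cite[Thm.~19.1, Cor.~11.4.2]{Rock}).
\end{itemize}

The spherical tiling is due to Waldspurger~\cite{Wald} and the Euclidean one to
Meinrenken~\cite{Mein}. The simplest proof known to us is that of Bibikov and
Zhgoon~\cite{BZ}, who also found the hyperbolic tilings. They reduce everything
to a fixed point lemma (Lemma~\ref{fixed} below). In their proof Brouwer's
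theorem gives a fixed point in $D$. Since it may lie on the boundary, they pass
to its stabilizer acting on a small sphere and argue by induction on $\dim X$.
We replace both steps by one finite system of linear inequalities, which we
solve directly in $D^\circ$. The uniqueness argument and the choice of the
isometries to which the lemma is applied are taken from~\cite{BZ}.

Section~\ref{sec.fixed} contains the proof of the fixed point lemma and its
relation to earlier work on linear inequalities. In Section~\ref{sec.tilings}
we deduce the spherical, Euclidean and hyperbolic tilings.

\section{The fixed point lemma by separation}\label{sec.fixed}

We begin with the classical fact that $D$ is a Dirichlet domain.

\begin{lemma}\label{nearest}
If $x,y\in D$ and $w\in W$, then $\rho(x,y)\leqslant\rho(x,wy)$. The inequality
is strict if $x,y\in D^\circ$ and $w\ne1$.
\end{lemma}

\begin{proof}
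By continuity we may assume that $x\in D^\circ$. A point of the orbit $Wy$
outside $D$ is strictly separated from $x$ by a wall, and reflection in this
wall brings it closer to $x$. So a point of $Wy$ nearest to $x$ lies in $D$,
and hence equals $y$. Thus $\rho(x,y)<\rho(x,wy)$ unless $wy=y$.
\end{proof}

For $x,y\in X$ put
$$d(x,y)=-\cos\rho(x,y),\qquad \rho(x,y)^2,\qquad \cosh\rho(x,y)$$
in the spherical, Euclidean and hyperbolic case respectively. This is a
strictly increasing function of $\rho(x,y)$, and in the first and third cases
it equals $-(x,y)$. We need two properties common to the three geometries.

\begin{itemize}
\item[(A)] For $y,z\in X$ the function $x\mapsto d(x,z)-d(x,y)$ is the
restriction of a linear form on $E$. The form is
$2(x,y-z)+((z,z)-(y,y))x_0$ in the Euclidean case and $(x,y-z)$ otherwise.
\item[(B)] If a nonzero linear form $\varphi$ vanishes at some point of $X$,
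then $H=X\cap\ker\varphi$ is a hyperplane of $X$ and
$\varphi\circ s_H=-\varphi$.
\end{itemize}

\begin{lemma}\label{finite}
Let $y_1,\ldots,y_m,z_1,\ldots,z_m\in D$ satisfy
$\rho(z_i,z_j)\leqslant\rho(y_i,y_j)$ for all $i,j$. Then there is a point
$x\in D^\circ$ such that $\rho(x,z_i)\leqslant\rho(x,y_i)$ for all $i$.
\end{lemma}

\begin{proof}
By (A) we may regard $\varphi_i(x)=d(x,z_i)-d(x,y_i)$ as elements of $E^*$. If
the convex hull of the $\alpha_k$ misses the cone generated by the $\varphi_i$,
then separation gives a vector $x\in E$ with
$\varphi_i(x)\leqslant0<\alpha_k(x)$ for all $i,k$. A positive multiple of $x$
is the required point.

Suppose instead that some form $\varphi=\sum t_i\varphi_i$ with
$t_i\geqslant0$ lies in this convex hull. Then $\varphi>0$ on $D^\circ$ and
$\varphi\geqslant0$ on $D$. Discard the indices with $t_i=0$; at least one
index remains. We have
$$\varphi_i(y_j)+\varphi_i(z_j)=
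\bigl[d(z_i,z_j)-d(y_i,y_j)\bigr]+\bigl[d(z_i,y_j)-d(y_i,z_j)\bigr].$$
The first bracket is nonpositive and the second is antisymmetric in $i,j$.
Multiplying by $t_it_j$ and summing, we get
$$\sum_j t_j\bigl(\varphi(y_j)+\varphi(z_j)\bigr)\leqslant0.$$
Since $\varphi\geqslant0$ on $D$, all the points $y_j,z_j$ lie in
$H=X\cap\ker\varphi$. The reflection $s_H$ fixes these points, so it preserves
each $\varphi_j$ and hence $\varphi$. But $\varphi\circ s_H=-\varphi$ by (B).
Thus $\varphi=0$, a contradiction.
\end{proof}

\begin{lemma}[Fixed point lemma, \cite{BZ}]\label{fixed}
For every $g\in\Isom(X)$ there is exactly one $w\in W$ such that $gx=wx$ for
some $x\in D^\circ$.
\end{lemma}

\begin{proof}
1. \emph{Existence.} The cells $D_w=D\cap g^{-1}wD$ cover $D$, and only
finitely many are nonempty. The cone $C\cap g^{-1}wC$ over a nonempty cell is
polyhedral, so it is generated by a finite set $Y_w\subset D_w$. (If $D_w$ is a
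polytope, take its vertices.) List all pairs $(y,w^{-1}gy)$ with $y\in Y_w$ as
$(y_i,z_i)$, and let $w_i$ be the corresponding elements of $W$. Then
$y_i,z_i\in D$, and Lemma~\ref{nearest} gives
\begin{equation}\label{short}
\rho(z_i,z_j)\leqslant\rho(w_iz_i,w_jz_j)=\rho(gy_i,gy_j)=\rho(y_i,y_j).
\end{equation}
Take $x\in D^\circ$ as in Lemma~\ref{finite}, choose a cell $D_w$ containing
$x$, and put $x'=g^{-1}wx$. For $y\in Y_w$ we have
$$\rho(x',y)=\rho(x,w^{-1}gy)\leqslant\rho(x,y).$$
By (A) the condition $\rho(x',y)\leqslant\rho(x,y)$ is a linear inequality in
$y$, so it holds for all $y\in D_w$. Taking $y=x$ gives $x'=x$, that is,
$gx=wx$.

2. \emph{Uniqueness.} If $gx=wx$ and $gy=w'y$ with $x,y\in D^\circ$, then
$\rho(x,y)=\rho(gx,gy)=\rho(x,w^{-1}w'y)$. Hence $w=w'$ by
Lemma~\ref{nearest}.
\end{proof}

\begin{remark}
Lemma~\ref{finite} is a relative of the theorems of Kirszbraun, Minty and
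Debrunner--Flor on finite systems of inequalities (see \cite{Minty,Grun,DF}).
The double sum and the final substitution $y=x$ are familiar devices of that
theory. What we add is the reflection argument, which places the solution in
the \emph{open} polyhedron, and the passage to the vertices of the cells, which
makes finitely many inequalities suffice. For the group of sign changes of
coordinates, Lemma~\ref{fixed} is Broyden's theorem on orthogonal
matrices~\cite{Broy}; Roos and Terlaky~\cite{RT} deduced that case from the
linear theorems of the alternative. Fixed points of piecewise isometries of
Euclidean space were studied by Lawrence and Spingarn~\cite{LS}.
\end{remark}

\section{The three tilings}\label{sec.tilings}

In the spherical and hyperbolic cases put
$C^*=\{u\in E:(u,x)\geqslant0\text{ for all }x\in C\}$. For $(u,u)\ne0$ let
$s_uv=v-2\frac{(u,v)}{(u,u)}u$. One computation serves both cases.

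\begin{lemma}\label{cones}
Let $X$ be spherical or hyperbolic.

\textup{(a)} If $v\in C^\circ$ and $w\ne1$, then $u=(1-w)v$ lies in $C^*$ and
$(u,u)>0$.

\textup{(b)} Let $u\in C^*$, $(u,u)\ne0$, and let $\eps=\pm1$ be the sign of
$(u,u)$. Then $u\in(\eps-w)C^\circ$ for exactly one $w\in W$.
\end{lemma}

\begin{proof}
(a) Since $d(x,y)=-(x,y)$ on $X$, Lemma~\ref{nearest} gives
$(x,wv)\leqslant(x,v)$ for all $x\in C$, with strict inequality for $x=v$. So
$u\in C^*$ and $(u,u)=2(v,v)-2(v,wv)>0$.

(b) The map $g=\eps s_u$ preserves the form, and it is an isometry of $X$.
Indeed, in the hyperbolic case it fixes a timelike vector (one in $u^\perp$ if
$\eps=1$, and $u$ itself if $\eps=-1$), so it does not exchange the sheets.
The equation $wv=\eps v-u$ is equivalent to the pair of equations
$$2\eps(u,v)=(u,u),\qquad wv=gv.$$
The first is obtained by taking scalar squares, and it turns $gv$ into
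$\eps v-u$. As $u\in C^*\setminus\{0\}$, we have $(u,v)>0$ on $C^\circ$, so the
first equation has exactly one solution on each ray of $C^\circ$. The second is
homogeneous in $v$. Therefore $u\in(\eps-w)C^\circ$ if and only if $gx=wx$ for
some $x\in D^\circ$, and Lemma~\ref{fixed} applies.
\end{proof}

\begin{theorem}[Waldspurger \cite{Wald}]\label{spherical}
In the spherical case $C^*=\bigsqcup\limits_{w\in W}(1-w)C^\circ$.
\end{theorem}

\begin{proof}
The element $w=1$ gives $\{0\}$. By Lemma~\ref{cones} the other sets lie in
$C^*\setminus\{0\}$ and cover each of its points exactly once.
\end{proof}

In the Euclidean case let $V=\{x\in E:x_0=0\}$ be the space of translations
of~$X$.

\begin{theorem}[Bibikov--Zhgoon \cite{BZ}]\label{euclidean}
In the Euclidean case $V=\bigsqcup\limits_{w\in W}(h-w)D^\circ$ for each
$h\in\Isom(X)$.
\end{theorem}

\begin{proof}
For $u\in V$ the equation $(h-w)x=u$ reads $gx=wx$, where $g$ is the isometry
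$x\mapsto hx-u$. Apply Lemma~\ref{fixed}.
\end{proof}

The case $h=1$ is the following statement.

\begin{corollary}[Meinrenken \cite{Mein}]
In the Euclidean case $V=\bigsqcup\limits_{w\in W}(1-w)D^\circ$.
\end{corollary}

In the hyperbolic case let $\K_+=\{x\in E:(x,x)\leqslant0,\ x_0\geqslant0\}$
and $\K_-=-\K_+$, with interiors $\K_\pm^\circ$.

\begin{theorem}[Bibikov--Zhgoon \cite{BZ}]\label{hyperbolic}
In the hyperbolic case
$$\textup{(i)}\ \ (C^*\setminus\K_-)\cup\{0\}=\bigsqcup_{w\in W}(1-w)C^\circ,
\qquad
\textup{(ii)}\ \ \K_-^\circ=\bigsqcup_{w\in W}(-1-w)C^\circ.$$
\end{theorem}

The origin in (i) is the tile of $w=1$; it is left out of the left-hand side
in~\cite{BZ}.

\begin{proof}
We have $C^\circ\subset\K_+^\circ$, and a nonzero vector of $\K_+$ has negative
product with every vector of $\K_+^\circ$. Hence $\K_-\subset C^*$ and
$\K_+\cap C^*=\{0\}$.

(i) It follows that $C^*\setminus\K_-=\{u\in C^*:(u,u)>0\}$. By
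Lemma~\ref{cones} the sets $(1-w)C^\circ$ with $w\ne1$ lie in this set and
cover each of its points exactly once.

(ii) For $v\in C^\circ$ both $-v$ and $-wv$ lie in the convex cone
$\K_-^\circ$, and so does their sum. Conversely, a vector $u\in\K_-^\circ$ lies
in $C^*$ and has $(u,u)<0$. By Lemma~\ref{cones}(b) it belongs to exactly one
of the sets $(-1-w)C^\circ$.
\end{proof}

\begin{remark}
The method also applies to any map $g\colon X\to X$ that does not increase
distances. For $y\in D$ let $f(y)$ be the point of $D$ in the orbit of $gy$. As
in~\eqref{short}, $f$ does not increase distances. Lemma~\ref{finite} and the
compactness of $D$ give $x\in D$ with $\rho(x,f(y))\leqslant\rho(x,y)$ for all
$y\in D$, and $y=x$ yields $f(x)=x$. The uniqueness argument for points of
$D^\circ$ also goes through. So in the Euclidean case, for an affine map $h$
that does not increase distances, the sets $(h-w)D$ cover $V$ and the sets
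$(h-w)D^\circ$ are disjoint (cf.~\cite[Thm.~1.3]{Mein}). For an arbitrary
continuous $g$, the existence of a fixed point of $f$ noted
in~\cite[Cor.~1]{BZ} amounts to Brouwer's theorem itself. We do not reprove it,
and Theorems~\ref{spherical}--\ref{hyperbolic} do not depend on it.
\end{remark}

\end{document}
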